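\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Mye}{\mathrm{Mye}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\Ex}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title{The Worst-Case Revenue of Partial Commitment in Repeated Sales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller posts a price in each of $n$ rounds to a buyer whose private value is drawn once from a distribution $F$. Her only commitment is that prices will not rise after a purchase. Devanur, Peres and Sivan showed that for uniform $F$ the threshold equilibrium earns about $\sqrt{n/2}$. We find the worst case over all distributions and all equilibria. For every bounded atomless $F$ and every $n$, every Perfect Bayesian Equilibrium earns at least $\sqrt{2n/\pi}$ times the single-round Myerson revenue. The constant $\sqrt{2/\pi}$ is optimal, even among distributions with a smooth positive density on $[0,1]$.
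\end{abstract}

\section{Introduction}
A customer who expects today's purchase to raise tomorrow's price has a reason not to buy. A common remedy is a price lock: the seller promises never to charge more than the customer has already paid. This paper asks how much revenue that promise secures.

\paragraph{The question.}
We study the following game of Devanur, Peres and Sivan~\cite{DPS}.

\begin{definition}
The \emph{$n$ rounds partial commitment game} has one seller, with zero cost, and one buyer, whose private value is drawn once from a known distribution $F$. In each round the seller posts a price for a perishable item, and the buyer accepts or rejects. No price may exceed a previously accepted price. Utilities are quasilinear and undiscounted.
\end{definition}

As in~\cite{DPS}, $F$ is atomless with bounded support in $[0,\infty)$. Theorem~3 of~\cite{DPS} solves the game for $U[0,1]$: the pure strategy threshold Perfect Bayesian Equilibrium (PBE) has a unique path and earns $(1+o(1))\sqrt{n/2}$. The proof rests on the fact that every $U[0,t]$ is a scaled copy of $U[0,1]$. What can the seller count on for other distributions, and in other equilibria?

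\paragraph{A revenue benchmark.}
Let $\Mye(F)=\max_p p(1-F(p))$. Full commitment earns $n\,\Mye(F)$, and no equilibrium earns more~\cite{BB,DPS}. In these units the revenue for $U[0,1]$ is about $\sqrt{8n}\,\Mye(F)$.

\paragraph{Our results.}
The fraction of the full commitment benchmark that partial commitment guarantees is $(1+o(1))\sqrt{2/(\pi n)}$. We prove this in three parts.

\paragraph{1. All equilibria earn the same.}
A PBE exists for every $F$, and all PBEs, mixed or pure, have the same revenue $\Rev_n(F)$ (Theorem~\ref{thm:pbe}). No restriction on off-path beliefs is needed.

\paragraph{2. A guarantee for every distribution.}
For all $F$ and $n$ (Theorem~\ref{thm:lower}),
\[
\frac{\Rev_n(F)}{\Mye(F)}\ \ge\ 1+\sum_{k=1}^{n-1}\frac{k^ke^{-k}}{k!}\ \ge\ \sqrt{\frac{2n}{\pi}} .
\]

\paragraph{3. The constant is optimal.}
The infimum of this ratio over $F$ is $(1+o(1))\sqrt{2n/\pi}$ (Theorem~\ref{thm:upper}). So the uniform distribution has the worst possible order of growth, but exceeds the worst case by a factor $2\sqrt\pi$. Our nearly extremal distributions depend on $n$.

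\subsection{Related work}
\paragraph{Repeated sales.}
The closest work is~\cite{DPS}, and we know of no earlier guarantee of order $\sqrt n$ for general $F$ in this game. The game without commitment goes back to Hart and Tirole~\cite{HT} and Schmidt~\cite{Sch}. Later papers add several buyers~\cite{ILPT}, evolving values~\cite{BY}, or naive buyers~\cite{PPT}.

\paragraph{Bargaining and durable goods.}
Section~\ref{sec:pbe} adapts the backward induction of Fudenberg, Levine and Tirole~\cite{FLT} and Gul, Sonnenschein and Wilson~\cite{GSW}, including their use of seller randomization off the equilibrium path. Finite horizon bargaining is solved for power law distributions in~\cite{ST,FS}. Berbeglia, Sloan and Vetta~\cite{BSV} compare durable goods profit with static monopoly profit when there are finitely many consumers.

\paragraph{Tools.}
The lower bound uses Lindley's recursion and the Kac--Spitzer formula~\cite{Spi}. The upper bound uses a barrier built from the Gaussian isoperimetric function. Mertens and Zamir~\cite{MZ} found that the same function governs the $\sqrt n$ term in certain zero-sum repeated games.

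\paragraph{Organization.}
Section~\ref{sec:prelim} introduces a recursion on convex functions, and Section~\ref{sec:pbe} shows that it computes the equilibrium revenue. Section~\ref{sec:lower} proves the guarantee and Section~\ref{sec:upper} its tightness. Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}
\paragraph{Perfect Bayesian Equilibrium.}
Strategies may be randomized. After every history, the seller and every buyer type best respond. The seller's own actions leave her belief unchanged. She uses Bayes' rule after buyer actions of positive probability, and her belief is arbitrary after the others. The \emph{cap} is the lowest price accepted so far, or $\infty$ if there is none.

\paragraph{Quantiles.}
Let $v$ be the right-continuous quantile function of $F$. It increases strictly from $\ell$ to $h$, the extreme points of the support, and $\Mye(F)=\max_y(1-y)v(y)$.

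\paragraph{The recursion.}
Let $v\ge0$ be any nondecreasing right-continuous function on an interval $[a,b]$. A \emph{line} is an affine function of $q$. If a line $L$ supports a convex function at $y$, its \emph{lift at $y$} is the line
\[
L(q)+v(y)(q-y).
\]
Set $R_0=0$, and let $R_k$ be the upper envelope of all lifts of supporting lines of $R_{k-1}$. Write $P_k(y)=v(y)+R_{k-1}'(y+)$.

\begin{fact}\label{fact:basic}
$R_k$ is convex, $R_k(a)=0$ and $R_k\ge R_{k-1}$. The lifts of right tangents suffice to form $R_k$, and for $q>a$,
\begin{equation}\label{eq:rec}
R_k(q)=\sup_{y<q}\{R_{k-1}(y)+(q-y)P_k(y)\}.
\end{equation}
On $[a,q]$, the function $R_k$ depends only on $v|_{[a,q)}$ and has slopes between $kv(a)$ and $kv(q-)$.
\end{fact}
\begin{proof}
A lift at $y\ge q$ has value at most $R_{k-1}(q)$ at $q$, and $R_{k-1}(q)$ is the limit of the terms in~\eqref{eq:rec} as $y\uparrow q$. For $y<q$, the right tangent is the best supporting line. The rest follows by induction.
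\end{proof}

\begin{fact}\label{fact:cont}
If uniformly bounded functions $v_i$ converge to $v$ almost everywhere, then for each $k$ the corresponding functions $R_k$ converge uniformly.
\end{fact}
\begin{proof}
Given the claim for $k-1$, the monotone functions $P_k^{(i)}$ converge to $P_k$ at its interior continuity points. By right-continuity these points suffice in~\eqref{eq:rec}. Also $\limsup P_k^{(i)}(y_i)\le P_k(y)$ whenever $y_i\to y<b$. So the suprema converge, and the common Lipschitz bound makes the convergence uniform.
\end{proof}

\section{Finite horizon with partial commitment}\label{sec:pbe}
We first show that the seller never prices below both the cap and the support of her belief.

\begin{lemma}\label{lem:floor}
In a PBE, consider a history with $k$ rounds left, cap $c$, and a belief whose support has least point $a$. Almost surely, all remaining prices are at least $c'=\min(a,c)$. If $c\le a$, the remaining revenue is $kc$.
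\end{lemma}
\begin{proof}
We induct on $k$. Suppose the seller posts $p<c'$. A type $u\ge a$ gets at least $k(u-p)$ by accepting. If rejection had positive probability, almost every rejecting type would get at most $(k-1)(u-c')$ by induction, which is less. So $p$ is accepted almost surely, and by induction it earns exactly $kp$. Hence no price below $c'$ is optimal, and the revenue is at least $kc'$. After a price $p\ge c'$, the cap and the support of the posterior are almost surely still at least $c'$, so the inductive hypothesis applies. Finally, the revenue cannot exceed $kc$.
\end{proof}

With $k$ rounds left, call $P=kp$ the \emph{total} of the price $p$. Set $P_k(0-)=-\infty$ and $P_k(1)=\infty$. Since $P_k$ is strictly increasing, there is a unique $y$ with $P_k(y-)\le P\le P_k(y)$, and it is continuous in $P$. For $q\in(0,1]$, let $y(P)$ be the smaller of this $y$ and $q$, and put
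\[
\Pi(P)=R_{k-1}(y(P))+(q-y(P))P.
\]

\begin{lemma}\label{lem:opt}
We have $\max_P\Pi(P)=R_k(q)$. Every maximizer has $y(P)<q$ and is a subgradient of $R_k$ at $q$. The one-sided derivatives of $R_k$ at $q$ are maximizers.
\end{lemma}
\begin{proof}
The first claim follows from~\eqref{eq:rec} and the continuity of $\Pi$. As $y\uparrow q$, the term in~\eqref{eq:rec} is $R_{k-1}(q)+(q-y)(v(q-)-o(1))$. So $R_k(q)>R_{k-1}(q)$, and a maximizer has $y=y(P)<q$. The line through $(y,R_{k-1}(y))$ with slope $P$ lies below $R_k$ on $[y,1]$ and touches it at $q$. Thus $P$ is a subgradient. For the last claim, approach $q$ through points of differentiability and use joint continuity in $(q,P)$.
\end{proof}

\begin{theorem}\label{thm:pbe}
For every atomless bounded $F$ and every $n$, the partial commitment game has a PBE in which the buyer uses thresholds. Every PBE has revenue $\Rev_n(F)=R_n(1)$.
\end{theorem}
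\begin{proof}
Fix a PBE. Consider a history with $k$ rounds left, no purchase so far, and belief $F$ conditioned on the quantiles $[0,q]$, where $q>0$. We prove by induction on $k$ that:
\begin{enumerate}
\item the seller's expected revenue, multiplied by $q$, is $R_k(q)$;
\item for some subgradient $s$ of $R_k$ at $q$, each type $u$ has utility at least $ku-s$, with equality at $u=v(q-)$.
\end{enumerate}
The case $k=0$ is trivial. Let $k\ge1$, and let the seller post any price $p$, with total $P$.

\paragraph{An accepted price stays in force.}
Suppose acceptance has positive probability, and let $a$ be the least point of the posterior's support. If $a<p$, Lemma~\ref{lem:floor} gives the accepting types near $a$ negative utility. So $a\ge p$. By the same lemma, almost every accepting type $u$ pays $P$ in all and gets $ku-P$. Any type can secure $ku-P$ by accepting.

\paragraph{The buyer's response.}
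The utility $U(u)$ from rejecting is $(k-1)$-Lipschitz, so $ku-P-U(u)$ is strictly increasing. Up to a null set, the rejecting quantiles therefore form an interval $[0,y]$. If $y>0$, induction gives a subgradient $s'$ of $R_{k-1}$ at $y$. The incentives of the types just below and just above quantile $y$ then give
\begin{equation}\label{eq:indiff}
P\ge v(y-)+s',\qquad\text{and}\qquad P\le v(y)+s'\ \text{ if }y<q.
\end{equation}
If $y=0$, then $P\le k\ell=P_k(0)$. In every case $y=y(P)$, and the revenue multiplied by $q$ is $\Pi(P)$.

Lemma~\ref{lem:opt} now gives claim 1. After an optimal price, almost all types near $v(q-)$ accept, so by continuity that type gets $kv(q-)-P$. Claim 2 follows with $s=\Ex[P]$.

\paragraph{Existence.}
After a zero-probability action, let the belief be a point mass at $h$. After such an action or a purchase, the seller always posts $\min(c,h)$, where $c$ is the cap, and the buyer accepts exactly the prices at most his value. These are mutual best responses.

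Every other history carries a state $(k,q,s)$, starting from $(n,1,R_n'(1-))$. The seller mixes between the one-sided derivatives of $R_k$ at $q$, as totals, with mean $s$. Suppose she posts any total $P$, and let $y=y(P)$. If $y=0$, all types accept, which is optimal because $P\le k\ell$. Otherwise choose $s'$ between the one-sided derivatives of $R_{k-1}$ at $y$ so that~\eqref{eq:indiff} holds, taking $s'=R'_{k-1}(y-)$ if $y=q$. Types $u\ge P-s'$ accept, and rejection leads to the state $(k-1,y,s')$.

Rejecting is worth at least $\max\{0,(k-1)u-s'\}$. For $u\ge v(y-)$ it is worth exactly $(k-1)u-s'$, since such a type accepts either of the next prices. Accepting is worth $ku-P$ if this is nonnegative, and is negative otherwise. So the buyer best responds. The seller does too, by Lemma~\ref{lem:opt}.
\end{proof}

\begin{remark}
The seller's randomization cannot be dropped, so Theorem~2 of~\cite{DPS}, which asserts existence in pure strategies, needs this amendment. Take $n=2$ and $v(q)=\max\{q/2,(3q-1)/2\}$. At $q^*=1/(3-\sqrt3)$ the last round has exactly two optimal prices, $q^*/4$ and $(3q^*-1)/4$. After a first total strictly between $P_2(q^*-)$ and $P_2(q^*)$ is rejected, \eqref{eq:indiff} forces the mean second price to lie strictly between them.
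\end{remark}

\section{A revenue guarantee for every distribution}\label{sec:lower}
Recursion~\eqref{eq:rec} involves $R_{k-1}'$, so it does not preserve pointwise inequalities. After a Legendre transform, however, it implies a linear inequality, which we integrate along a random walk.

\begin{theorem}\label{thm:lower}
For every atomless bounded $F$ and every $n\ge1$,
\[
\Rev_n(F)\ \ge\ \Big(1+\sum_{k=1}^{n-1}\frac{k^ke^{-k}}{k!}\Big)\Mye(F)\ \ge\ \sqrt{\frac{2n}\pi}\,\Mye(F).
\]
\end{theorem}
\begin{proof}
Let $y^*$ maximize $(1-y)v(y)$. For $z\in[0,1]$ and $s\ge0$ put
\[
r_t(z)=\frac{R_t(y^*+(1-y^*)z)}{\Mye(F)},\qquad H_t(s)=\min_z\{r_t(z)+s(1-z)\}.
\]
Then $H_t$ is Lipschitz, $H_0=0$ and $H_t\le r_t(1)$.

\paragraph{A linear inequality.}
Let $z$ attain the minimum in $H_t(s)$. For every $z'\in[0,1]$,
\[
r_{t+1}(z')\ge r_t(z)+(s+1)(z'-z).
\]
For $z'>z$ this follows from~\eqref{eq:rec}, because $v\ge v(y^*)$ on $[y^*,1]$. For $z'\le z$ it follows from $r_{t+1}\ge r_t$. Hence $H_{t+1}(s+1)\ge H_t(s)+1-z$. We have $1-z=H_t'(s)$ for almost every $s$, and at $s=0$ we may take $z=0$. Thus
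\[
H_t(s)+H_t'(s)\le H_{t+1}(s+1)\ \text{ a.e.},\qquad H_t(0)\le H_{t+1}(1)-1 .
\]
Multiply the first inequality by $e^s$ and integrate. With $\xi$ exponential of mean $1$, we get
\begin{equation}\label{eq:sub}
H_t(s)\le \Ex\,H_{t+1}\big(1+(s-\xi)_+\big)-e^{-s}.
\end{equation}

\paragraph{The random walk.}
Let $W_0=0$ and $W_{t+1}=1+(W_t-\xi_t)_+$, for independent copies $\xi_t$ of $\xi$. Since $\Ex[1+(s-\xi)_+]=s+e^{-s}$, inequality~\eqref{eq:sub} says that $H_t(W_t)-W_t$ is a submartingale. Therefore
\[
r_n(1)\ge\Ex H_n(W_n)\ge \Ex W_n .
\]
Let $S_k$ be a sum of $k$ independent copies of $1-\xi$. Unrolling the recursion shows that $W_n-1$ has the law of $\max_{0\le k<n}S_k$. By the Kac--Spitzer formula~\cite{Spi}, which holds for every random walk with integrable steps, this maximum has mean $\sum_{k=1}^{n-1}\Ex(S_k)_+/k$. Integrating the gamma density gives $\Ex(S_k)_+=k^{k+1}e^{-k}/k!$, which proves the first inequality.

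For the second, Stirling's bound and $2\sqrt k\,e^{1/(12k)}\le\sqrt k+\sqrt{k+1}$ give $k^ke^{-k}/k!\ge\sqrt{2/\pi}\,(\sqrt{k+1}-\sqrt k)$, and the sum telescopes.
\end{proof}

\section{Tightness of the guarantee}\label{sec:upper}
\begin{theorem}\label{thm:upper}
As $n\to\infty$, $\inf_F\Rev_n(F)/\Mye(F)=(1+o(1))\sqrt{2n/\pi}$. The same holds if $F$ must have a smooth positive density on $[0,1]$.
\end{theorem}

\paragraph{Proof idea.}
The recursion amplifies small perturbations when run forward, but is stable when run backward. We fix the top of the distribution, prescribe a nearly linear $R_n$ there, and solve backward in the number of rounds. This solution needs $m$ new supporting lines to arrive from the lower types in each round. We show that the required lines are extremely close to an explicit pattern, and then design a lower tail that supplies them exactly. Finally we check that the other lines created by the recursion do no harm.

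\subsection{Parameters}
Fix $\eps\in(0,1/10)$, and let $K=1/\eps$ and $Q=K+1$. Throughout, $n$ is large and constants may depend on $\eps$. Put
\begin{gather*}
\theta=(\log n)^{-0.9},\qquad m=\lceil(\log n)^{0.1}\rceil,\qquad \rho=e^{-(\log n)^{1.1}},\qquad \eta=\rho^{m+1},\\
\mu=n^{-2},\qquad\delta=\theta\mu(m+1)/2,\qquad N=nm+1 .
\end{gather*}
We write $O^*(x)$ for $O(n^{C}x)$ with $C$ an absolute constant, so $O^*(\rho)=o(1)$. We define $v$ on an interval $[b_N,Q]$ and normalize its length at the end.

\paragraph{The top of the distribution.}
On $[0,Q]$ let $v=\theta^{1-\chi}$, where $\chi$ is a fixed smooth nondecreasing function, equal to $0$ on $[0,K]$ and to $1$ on $[K+\eps,Q]$. Let
\[
V=\log v,\qquad \Delta(q)=\frac{2-q^2/Q^2}{\eps\sqrt n},\qquad B=\frac\Delta v,\qquad T(q)=q+B(q).
\]
There is $\kappa=O(\log\log n)$, with $\kappa\ge1$, such that the $i$-th derivatives of $V$ and $\log B$ are bounded by $\kappa^i$ for $i=1,2,3$. The function $B$ is decreasing, $B(0)=n^{-1/2+o(1)}$, and $T$ is increasing.

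\paragraph{The Gaussian profile.}
Let $I=\varphi\circ\Phi^{-1}$, where $\varphi$ and $\Phi$ are the standard normal density and distribution function. Then $II''=-1$ and $I\le1/\sqrt{2\pi}$. On $[K,Q]$ put
\[
J(q)=2(1+\eps)(1+2\eps)\,I\Big(\frac{Q+\eps-q}{2+4\eps}\Big),
\]
so that $J'<0$ and $-JJ''=(1+\eps)^2$. Extend $J$ to a $C^2$ function on $[0,Q]$ with $J'<0$ and $J''<0$. Set
\[
S=\eps\big(\sqrt{1+\eps}\,J(K)+2\eps\big)\sqrt n,\qquad j_0=\lceil mS/\theta\rceil .
\]

\paragraph{The low values.}
The lower tail will consist of atoms with values $\theta=w_1>\dots>w_N$, where
\[
w_i=\frac{\theta(m+1-i)}m+\rho-\rho^i,\quad w_{m+i}=\rho^i\quad(1\le i\le m),\qquad w_i=\frac{\eta\,w_{i-m}}{4\delta}\quad(i>2m).
\]
Note that $w_{i+1}\le\rho w_i$ for $i>m$, and that $w_{2m+1}=O^*(\eta\rho)$. For $2\le t\le n$, $1\le j\le m$ and $i=m+1-j$, let $\hat\sigma_{t,j}=\sum_{k=0}^{t-1}(w_{i+km}-w_{i+1+km})$. Then
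\begin{equation}\label{eq:sighat}
\hat\sigma_{t,j}=\theta/m+O^*(\eta\rho),\qquad \sum_{j=1}^m\hat\sigma_{t,j}\le\theta .
\end{equation}
Finally, the explicit pattern is
\[
\hat y_{t,j}=\mu j+\frac{m\eta}\theta\Big(\frac{j^3+(2m+1)j^2}{3m(m+1)}-tj\Big).
\]
Direct substitution gives $(m+1)\hat y_{t,j}=\hat y_{t+1,j+m}+m\hat y_{t,j-1}$.

\subsection{Solving the recursion backward}
A \emph{site} is a pair $(t,j)$ with $1\le t\le n$ and $0\le j\le(n+t-1)m$. Its \emph{successor} is $(t+1,j+m)$, and following successors splits the sites into \emph{chains}. At time $t$ we build a convex polygon with kinks $y_{t,j}$ and slope jumps $\sigma_{t,j}$. At a given site we abbreviate $x=y_{t,j-1}$, $y=y_{t,j}$ and $\sigma=\sigma_{t,j}$. A superscript $+$ denotes the same quantity at the successor.

\begin{lemma}\label{lem:array}
There are $y_{t,j}\in[0,Q]$, nondecreasing in $j$ with $y_{t,0}=0$, and $\sigma_{t,j}>0$ for $j\ge1$, such that:
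\begin{enumerate}
\item[(a)] $\sigma^+=\sigma+v(y)-v(x)$ and $\sigma^+(y^+-y)=v(x)(y-x)$, for $t<n$ and $j\ge1$;
\item[(b)] $y\le y^+\le T(y)$ for $t<n$, and $\sigma\le3v(y)/m$ for $j\ge1$;
\item[(c)] $\sigma_{1,j}=v(y_{1,j})/m$, and $\sigma_{t,j}=\hat\sigma_{t,j}$ for $t\ge2$ and $1\le j\le m$;
\item[(d)] $y_{n,j}=\hat y_{n,j}$ for $j\le j_0$, and $y_{n,j}=\min\{Q,T(y_{n-1,j-m-1})\}$ for $j>j_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We construct the chains in increasing order of $j-tm$, each backward from time $n$. The last kink is given by (d). It is at least the last kink of the previous chain, by the formula for $\hat y$ or by (b). Choose a trial value in $[1/(2m),2/m]$ for $\sigma/v(y)$ at time $n$. Equations (a) then determine $y$, as a weighted average of $x$ and $y^+\ge x^+\ge x$, and next $\sigma$. We show inductively that $y^+\le T(y)$ and that $\sigma/v(y)$ stays within a factor $1+o(1)$ of the trial value.

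First,
\begin{equation}\label{eq:gap}
y^+-x\le2B(x),\qquad y-x\le\tfrac4m(y^+-y).
\end{equation}
At $t=n-1$ the first bound follows from (d), since $\hat y_{n,j_0}\le1/n$. At earlier times it follows from $x^+\le T(x)$ and $y^+-x^+\le\frac4mB(y^+)$. The first bound implies $\sigma^+\le4v(x)/m$, and (a) then gives the second.

\paragraph{Steps stay short.}
At $t=n-1$, (d) gives $y^+\le T(x)\le T(y)$. For $t<n-1$, define
\[
A(a,b)=\frac{v(a)(b-a)}{B(b)}-v(b)+v(a).
\]
Applying (a) and (b) at the successor gives $\sigma^+\ge A(x^+,y^+)$. Since $\kappa B=o(1)$, the function $A$ is nonnegative, decreasing in $a$ and increasing in $b$ on the range $x\le a\le b\le y^+$. Suppose that $y^+>T(y)$. Then $y>x$, and
\begin{equation}\label{eq:contra}
v(x)(y-x)=\sigma^+(y^+-y)\ge B(y)A(Tx,Ty).
\end{equation}
The logarithm of the right side divided by the left side is
\[
\log\frac{Ty-Tx}{y-x}+\big(V(Tx)-V(x)\big)+\log\frac{B(y)}{B(Ty)}+\log\Big(1-B(Ty)\frac{v(Ty)-v(Tx)}{v(Tx)(Ty-Tx)}\Big).
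\]
Expand at $y$, using $y-x=O(B/m)$. Up to $O(\kappa^2B^2/m+\kappa^3B^3)=o(B^2)$, the four terms are
\[
B'-\tfrac12B'^2,\quad BV'+\tfrac12B^2V'',\quad -B'+\tfrac12B'^2-\tfrac12BB'',\quad -BV'-B(BV')'-\tfrac12(BV')^2 .
\]
Their sum is $-B(Bv)''/(2v)=-B^2\Delta''/(2\Delta)\ge B^2/(2Q^2)$. This contradicts~\eqref{eq:contra}.

\paragraph{Slope jumps stay proportional to $v$.}
Let $d=y^+-y$. By (a) and~\eqref{eq:gap}, both $\log(\sigma/\sigma^+)$ and $\log(v(y)/v(y^+))$ equal $-dV'(y)+O(\kappa^2d^2)$. So along the chain, $\log(\sigma/v(y))$ changes by $O(\kappa^2QB(0))=o(1)$ in total. This closes the induction.

\paragraph{The start of the chain.}
Everything depends continuously on the trial value. By the intermediate value theorem we can choose it so that, at the chain's first site with $j\ge1$, the ratio $\sigma/v(y)$ is $1/m$ if $t=1$ and $\hat\sigma_{t,j}/\theta$ otherwise. In the second case $j\le m$, so $y=o(1)$ by~\eqref{eq:gap} or (d), and $v(y)=\theta$. This gives (c).

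If the chain starts at $(t,0)$, we must still check that $y_{t+1,m}\le B(0)$. For $t+1=n$ this is (d). Otherwise (a) and (b) give $y_{t+1,j}-y_{t+1,j-1}\le\hat\sigma_{t+1,j}B(0)/\theta$ for $1\le j\le m$. Sum these using~\eqref{eq:sighat}.
\end{proof}

Let $L_{1,0}$ be a line of slope $\rho$, whose intercept we choose later. Define the other lines by
\[
L_{t,j}-L_{t,j-1}=\sigma_{t,j}(q-y_{t,j}),\qquad L_{t+1,m}=L_{t,0}+\theta q.
\]
By (a) and induction on $j$,
\begin{equation}\label{eq:lift}
L_{t+1,j+m}=L_{t,j}+v(y_{t,j})(q-y_{t,j}).
\end{equation}
By (c), for $j\le m$ the slope of $L_{t,j}$ is $\sum_{k=0}^{t-1}w_{m+1-j+km}$, provided $t\ge2$ or $j=0$. Since $v$ is constant on $[0,K]$, we also have
\begin{equation}\label{eq:flat}
y_{t,j}\le K\quad\Longrightarrow\quad\sigma_{t,j}=\theta/m+O^*(\eta\rho).
\end{equation}
Let $G_t=\max_jL_{t,j}$ and $f_t=G_t(0)=L_{t,0}(0)$. The sequence $f_t$ is nondecreasing.

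\begin{lemma}\label{lem:height}
We have $G_n(Q)\le f_n+SQ+3\eps\sqrt n$, and $G_t'(K-)\ge\frac32\eps^2\sqrt n$ for all $t$.
\end{lemma}
\begin{proof}
By (d) and~\eqref{eq:flat}, $L_{n,j_0}=f_n+Sq+o(1)$ on $[0,Q]$. Also
\[
G_n(Q)=L_{n,j_0}(Q)+\sum_{j>j_0}\sigma_{n,j}(Q-y_{n,j}).
\]
Write a nonzero term as $\sigma^+(Q-y^+)$, for a site at time $n-1$. Then $y^+=T(x)$, so (a) gives
\[
\sigma^+=\frac{(y-x)(\sigma^++v(x))}{B(x)}\le2\eps\sqrt n\,v(x)^2(y-x).
\]
The intervals $(x,y)$ are disjoint, so the sum is at most $2\eps\sqrt n\int_0^Qv(q)^2(Q-q)\,dq\le2\eps\sqrt n$. This proves the first claim.

\paragraph{A barrier.}
Put $u_t=(1+\eps)n-t$ and $\Psi_t(q)=f_n-1+Sq-\sqrt{u_t}\,J(q)$. We show by backward induction that $\Psi_t\le G_t$ on $[0,Q]$. This holds at $t=n$.

Suppose $\Psi_t-G_t$ has a positive maximum $M$, attained at $y$. The slopes of $\Psi_t$ lie between $S$ and $O(\sqrt n)$. The slopes of the lines $L_{t,j}$ run from at most $2\rho$ to at least $\theta n$. As $\Psi_t$ is strictly convex, it follows, even if $y$ is an endpoint, that $y=y_{t,j}$ for some $j\ge1$ with $\Psi_t'(y)$ between the slopes of $L_{t,j-1}$ and $L_{t,j}$. Let $d=y^+-y$. By~\eqref{eq:lift} and (b),
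\[
G_{t+1}(y^+)\le\Psi_t(y)-M+d\,\Psi_t'(y)+(1+3/m)v(y)d .
\]
On the other hand,
\begin{align*}
\Psi_{t+1}(y^+)-\Psi_t(y)-d\,\Psi_t'(y)
&\ge(1-o(1))\Big(\frac{J(y)}{2\sqrt{u_t}}+\frac{\sqrt{u_t}\,|J''(y)|d^2}2\Big)\\
&\ge(1-o(1))\,d\sqrt{J(y)|J''(y)|}\ \ge\ (1+3/m)v(y)d .
\end{align*}
The last step uses $v\le1$ on $[K,Q]$ and $v=o(1)$ on $[0,K]$. So $G_{t+1}(y^+)\le\Psi_{t+1}(y^+)-M$, a contradiction.

By convexity, $KG_t'(K-)\ge G_t(K)-f_t\ge\Psi_t(K)-f_n\ge2\eps\sqrt n-1$.
\end{proof}

The bound on $G_t'(K-)$ keeps the nonconstant part of $v$ far from the sites with small $j$. As a result it barely affects them.

\begin{lemma}\label{lem:tiny}
For all $t$ and all $j\le n^{1/4}$, we have $y_{t,j}=\hat y_{t,j}+O^*(\eta\rho)$.
\end{lemma}
\begin{proof}
Let $j_1=\lfloor\eps^2m\sqrt n/\theta\rfloor\le j_0$. If $j$ is the largest index with $y_{t,j}\le K$, then $L_{t,j}$ has slope at least $G_t'(K-)$. By~\eqref{eq:flat} this slope is $\theta j/m+o(1)$. So $y_{t,j}\le K$ for all $j\le j_1$.

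Let $e=y-\hat y$. For $t<n$ and $1\le j\le j_1-m$, (a) and~\eqref{eq:flat} give
\[
(m+1)e_{t,j}=e_{t+1,j+m}+me_{t,j-1}+O^*(\eta\rho).
\]
In the range $j\le j_1$ we have $|e|\le Q$, and $e$ vanishes at $j=0$ and at $t=n$. Put $\lambda=j_1/(8mn)$ and
\[
Z_{t,j}=Q\exp\big(\lambda(j-j_1+m)/m+2\lambda^2(n-t)\big).
\]
Then $Z\ge Q$ for $j>j_1-m$. Also $(m+1)Z_{t,j}\ge Z_{t+1,j+m}+mZ_{t,j-1}$, because $e^{\lambda-2\lambda^2}+me^{-\lambda/m}\le m+1$ for small $\lambda$. There are $O(n^2m)$ sites, so induction over them gives $|e_{t,j}|\le Z_{t,j}+O^*(\eta\rho)$. For $j\le n^{1/4}$ we have $Z_{t,j}=\exp(-\Omega((\log n)^{1.8}))$, whereas $\eta\rho=\exp(-O((\log n)^{1.2}))$.
\end{proof}

\subsection{The lower tail}
We define lines $\gamma_i(q)=r_i+w_iq=w_i(q-b_i)$ for $1\le i\le N$, in three groups.

\paragraph{The indices $i>2m$.}
Put $\gamma_{tm+1-j}=L_{t,j}-L_{t-1,j}$ for $3\le t\le n$ and $0\le j\le m$. The slopes are as required, and the two definitions of $\gamma_{tm+1}$ agree by~\eqref{eq:lift}. Lemma~\ref{lem:tiny} gives
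\begin{equation}\label{eq:r}
r_i-r_{i+1}=j\eta+O^*(\eta\rho)\qquad(i=tm+1-j,\ j\ge1).
\end{equation}
Moreover $r_{tm+1}=\sum_{j=1}^m\sigma_{t,j}y_{t,j}$, so $r_i=\delta+O^*(\eta)$ for all $i>2m$.

\paragraph{The indices $m<i\le2m$.}
For $1\le j\le m$ let $\hat b_{m+1-j}=\frac\mu2\big(j+1-m(m+1)/j\big)$. These numbers decrease from $\hat b_1=0$ to $\hat b_m\ge-\mu m^2$, in steps of at least $\mu/2$. Put $\beta_i=(\hat b_i+\hat b_{i+1})/2$ for $i<m$ and $\beta_m=-1$. For $i=m,\dots,1$ define
\[
\gamma_{m+i}=\gamma_{m+i+1}+(w_{m+i}-w_{m+i+1})(q-\beta_i).
\]
Then $r_{m+i}=\delta+O(\rho)$. No $\gamma_i$ so far depends on the intercept of $L_{1,0}$. We choose that intercept so that $L_{1,0}=\gamma_{m+1}$.

\paragraph{The indices $i\le m$.}
Put $\gamma_i=L_{2,m+1-i}-\gamma_{m+i}$. Then $\gamma_1=\theta q$. Since $L_{2,j}(0)=r_{m+1}+\sum_{k=j+1}^m\sigma_{2,k}y_{2,k}$, Lemma~\ref{lem:tiny} gives $b_i=\hat b_i+O^*(\rho)$.

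\medskip
For $i>m$ we have $b_i=-(1+o(1))\delta/w_i$. Hence $0=b_1>b_2>\dots>b_N$, and we complete the definition of $v$ by
\[
v=w_i\quad\text{on }[b_i,b_{i-1}),\qquad 2\le i\le N .
\]
This $v$ is nondecreasing on $[b_N,Q]$. From now on $R_t$ denotes its recursion.

Set $\gamma_i=\gamma_N$ for $i>N$, and let $\Lambda_{t,i}=\sum_{k=0}^{t-1}\gamma_{i+km}$. By telescoping,
\begin{equation}\label{eq:match}
\Lambda_{t,m+1-j}=L_{t,j}\qquad(0\le j\le m;\ t\ge2\text{ or }j=0).
\end{equation}
Time $1$ is exceptional. For $1\le j\le m$ and $i=m+1-j$,
\[
\gamma_i-\gamma_{i+1}=\sigma_{2,j}(q-y_{2,j})-(w_{m+i}-w_{m+i+1})(q-\beta_i).
\]
This line has slope $\theta/m-(1+o(1))\rho^i$. As $-1\le\beta_i<0$, its zero $\zeta_{1,j}$ satisfies
\begin{equation}\label{eq:first}
n^{-3}\rho^{m+1-j}\le\zeta_{1,j}-\mu j\le n\rho^{m+1-j}.
\end{equation}

\begin{lemma}\label{lem:tail}
For $1\le t\le n$, the lifts of the right tangents of $R_{t-1}$ at points $y<0$ have upper envelope $\max_{i\ge2}\Lambda_{t,i}$ on $[b_N,Q]$. On $[b_N,0]$ we have $R_t=\max_{i>m}\Lambda_{t,i}$.
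\end{lemma}
\begin{proof}
For $m<i<N$, let $z$ be the point where $\Lambda_{t,i}$ and $\Lambda_{t,i+1}$ cross. Their slopes differ by $(1+o(1))w_i$. If $i\le2m$, then $z=\beta_{i-m}+O^*(\rho)$, by~\eqref{eq:r} and $w_i\ge\eta/\rho$. If $i>2m$, their intercepts differ by an amount between $\eta/2$ and $2nm\eta$, so the definition of $w_i$ gives $\frac32|b_{i-m}|\le-z\le n^2|b_{i-m}|$. In both cases, with $k=i-m+1$,
\begin{equation}\label{eq:cone}
b_k<z<b_{k-1},\qquad Q-z=O^*(z-b_k),\qquad w_i=O^*(\rho)\,w_k .
\end{equation}

The first claim is clear for $t=1$. At any $t$ it implies the second, because by~\eqref{eq:match} and~\eqref{eq:first} the lines with $i\le m$ lie below $\Lambda_{t,m+1}$ on $q\le0$.

Assume the second claim at time $t$. Let $y\in[b_k,b_{k-1})$ and $i=k+m-1$. If $i\ge N$ or $y<z$, the right tangent at $y$ is $\Lambda_{t,k+m}$. Its lift is at most $\Lambda_{t,k+m}+\gamma_k=\Lambda_{t+1,k}$, with equality for $y=b_k$. Otherwise the right tangent is $\Lambda_{t,i}$, and its lift is at most
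\[
\Lambda_{t,i}+w_k(q-z)=\Lambda_{t+1,k}+(1+o(1))w_i(q-z)-w_k(z-b_k).
\]
By~\eqref{eq:cone} this is below $\Lambda_{t+1,k}$ for $q\le Q$. So the first claim holds at time $t+1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
Let $\cL_t$ consist of the lines $\Lambda_{t,i}$ with $i>m$ and the lines $L_{t,j}$ with $j\le(t-1)m$. Write $L_t=L_{t,(t-1)m}$ for the steepest of them, and $y_t=y_{t,(t-1)m}$. We show that $R_t=\max\cL_t$ on $[b_N,y_t]$ for all $t\le n$, and we bound the excess to the right of $y_t$.

\paragraph{The lines of $\cL_t$ reproduce.}
Suppose $R_t\ge\max\cL_t$, with equality on $[b_N,y_t]$. By Lemma~\ref{lem:tail}, \eqref{eq:match} and~\eqref{eq:lift}, $R_{t+1}\ge\max\cL_{t+1}$. Conversely, the lift of the right tangent at any $y<y_t$ lies below $\max\cL_{t+1}$. For $y<0$ this is Lemma~\ref{lem:tail}.

For $y\in[y_{t,j},y_{t,j+1})$, the lift has slope between those of $L_{t+1,j+m}$ and $L_{t+1,j+m+1}$. So it suffices to compare at their crossing point $q^*$. By~\eqref{eq:gap}, $q^*-y_{t,j}\le1/\kappa$. Hence $v(y)(q^*-y)$ is nonincreasing on $[y_{t,j},q^*]$, which gives the comparison.

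It remains to control the lifts at points $y\ge y_t$.

\paragraph{The lines from time $1$ leave $[0,K]$.}
Let $t_1=\lceil\log^2n\rceil$. For $t\le t_1$ put $M_{t,0}=L_t$ and $\zeta_{t,0}=y_t$. For $1\le j\le m$ put $M_{1,j}=\gamma_{m+1-j}$ and $M_{t+1,j}=M_{t,j}+\theta(q-\zeta_{t,j})$, where $\zeta_{t,j}$ is the crossing point of $M_{t,j}$ and $M_{t,j-1}$. Let $\pi_{t,j}=\zeta_{t,j}-\mu(j+(t-1)m)$. Lemma~\ref{lem:tiny} gives $\pi_{t,0}=O^*(\rho^{m+1})$.

The slopes of $M_{t,j}$ and $M_{t,j-1}$ differ by a constant $\theta/k_j$, where $0\le k_j-m\le n\rho^{m+1-j}$. So $\zeta_{t+1,j}=\zeta_{t,j}+k_j(\zeta_{t,j}-\zeta_{t,j-1})$, that is,
\[
\pi_{t+1,j}=(1+k_j)\pi_{t,j}-k_j\pi_{t,j-1}+(k_j-m)\mu .
\]
Starting from~\eqref{eq:first}, induction on $j$ gives
\[
n^{-4}\le\frac{\pi_{t,j}}{(m+1)^{t-1}\rho^{m+1-j}}\le n^2\qquad(t\le t_1,\ 1\le j\le m).
\]
Indeed, $(1+k_j)^t\sim(m+1)^t$, the middle term of the recursion contributes $O^*(\rho)$ to this ratio, and the last term contributes between $0$ and $t_1$.

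Thus $\zeta_{t,j}$ increases in $j$, and hence in $t$. Since $v=\theta$ on $[0,K]$, the best lift of $M_{t,j}$ there is the one at $\zeta_{t,j}$. By induction and Fact~\ref{fact:basic}, $R_t$ is the maximum of $\cL_t$ and the lines $M_{t,j}$ on $[b_N,K]$. Moreover $\zeta_{t_1,1}\ge n^{-4}(m+1)^{t_1-1}\rho^m>K$. So $R_{t_1}=\max\cL_{t_1}$ on $[b_N,K]$.

\paragraph{All other lines stay ahead of $y_t$.}
Call a line \emph{stray at time $t$} if it equals $L_t+\sigma(q-\zeta)$ with
\[
\sigma\ge0,\qquad\zeta\le Q,\qquad \zeta-y_t\ge\frac{(1+\sigma)^{\theta/2}}{4\kappa}.
\]
These lines form a compact family, and each has $1+\sigma\le(4\kappa Q)^{2/\theta}=n^{o(1)}$. We claim that for $t_1\le t\le n$, the function $R_t$ is the maximum of $\cL_t$ and a closed set of stray lines. At time $t_1$ this holds, because every other tangent has $\sigma\le t_1$ and $\zeta\ge K$.

Assume the claim at time $t$. Then $R_t=\max\cL_t$ on $[b_N,y_t]$. The right tangent at a point $y\ge y_t$ is either $L_t$, or a stray line with $\sigma>0$ and $\zeta\le y$. We show that its lift is stray at time $t+1$ or lies below $L_{t+1}$ on $[b_N,Q]$. Recall that $y_{t+1}-y_t\le B(0)=n^{-1/2+o(1)}$.
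\begin{enumerate}
\item The lift of $L_t$ is $L_{t+1}+v(y)(q-y)-v(y_t)(q-y_t)$. If $v(y)=v(y_t)$, it lies below $L_{t+1}$. Otherwise its parameters $(\tilde\sigma,\tilde\zeta)$ satisfy $\tilde\sigma\le1$ and
\[
\tilde\zeta-y_t=\frac{y-y_t}{1-v(y_t)/v(y)}\ge\frac1\kappa,
\]
which suffices.
\item The lift of a stray line has $\sigma\le\tilde\sigma\le\sigma+1$. At $\zeta$ it lies at least $\theta(\zeta-y_t)$ below $L_{t+1}$. Hence
\begin{align*}
\tilde\zeta-y_{t+1}&\ge(\zeta-y_t)\Big(1+\frac\theta{1+\sigma}\Big)-B(0)\\
&\ge(\zeta-y_t)\Big(1+\frac{\theta}{2(1+\sigma)}\Big)\ge\frac{(2+\sigma)^{\theta/2}}{4\kappa}.
\end{align*}
The middle step uses $1+\sigma=n^{o(1)}$, and the last is Bernoulli's inequality.
\end{enumerate}
A lift with $\tilde\zeta>Q$ lies below $L_{t+1}$ on $[b_N,Q]$. This proves the claim.

\paragraph{The revenue.}
By the claim, $R_n(Q)\le G_n(Q)+n^{o(1)}$. Also $f_n=\Lambda_{n,m+1}(0)\le2n\delta=o(1)$. Lemma~\ref{lem:height} gives
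\[
R_n(Q)\le SQ+4\eps\sqrt n\le\big(\sqrt{2/\pi}+C\eps\big)\sqrt n
\]
for an absolute constant $C$. The lift at $K+\eps$ gives $R_1(Q)\ge1-\eps$.

Rescale $[b_N,Q]$ to $[0,1]$, which multiplies all the $R_t$ by the same factor. Then approximate $v$ almost everywhere by smooth bijections of $[0,1]$ with positive derivative. These are quantile functions of distributions $F$ with smooth positive densities. For them $R_1(1)=\Mye(F)$, and $R_n(1)=\Rev_n(F)$ by Theorem~\ref{thm:pbe}. By Fact~\ref{fact:cont}, for all large $n$,
\[
\inf_F\frac{\Rev_n(F)}{\Mye(F)}\le\frac{\sqrt{2/\pi}+C\eps}{1-\eps}\sqrt n .
\]
Since $\eps$ was arbitrary, this matches Theorem~\ref{thm:lower}.\qed

\section{Directions for further research}\label{sec:open}
If $F$ is fixed before $n$ grows, the best constant in front of $\sqrt n\,\Mye(F)$ lies between $\sqrt{2/\pi}$ and the value $\sqrt8$ of the uniform distribution. We have not determined it. The same question is open for regular distributions, since our lower tail is far from regular. We also do not know the exact worst case for any given $n\ge2$.

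\end{document}
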